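\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,esint}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\om}{\Omega}
\newcommand{\oms}{\Omega^{\sharp}}
\newcommand{\tg}{\widetilde{\gamma}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\NN}{\mathcal{N}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Lipschitz stability for conductivities on unknown polyhedral partitions from one local boundary measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
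We study the recovery of a conductivity which is constant on the simplices of an unknown nondegenerate triangulation, in any dimension $n\geq2$. We prove that the conductivity depends in a globally Lipschitz way on the current produced by one generic voltage on a portion of the boundary. The number of simplices, their arrangement and the values are all unknown, and the jumps may be arbitrarily small. For uniformly Lipschitz polyhedral inclusions with a bounded number of faces we find a geometric condition which is necessary and sufficient for Lipschitz stability in the Hausdorff distance. Under this condition one measurement stably determines both the inclusion and its conductivity.
\end{abstract}

\section{Introduction}
This paper is concerned with the stable recovery of a piecewise constant coefficient in the conductivity equation
\begin{equation}\label{cond}
\dive(\gamma\nabla u)=0\quad\text{in }\om\subset\RR^n,\qquad n\geq 2,
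\end{equation}
when neither the polyhedral pieces nor the values taken on them are known. Such coefficients describe layered media containing several inclusions, which may be nested or in contact. They are also the unknowns of reconstruction algorithms that move the mesh.

Our starting point is the theorem of Aspri, Beretta, Francini and Vessella \cite{ABFV}. For $\gamma=1+(k-1)\chi_D$, with $k$ known and $D\subset\RR^3$ a nondegenerate polyhedron homeomorphic to a ball, they proved that $D$ is a Lipschitz function of the local Dirichlet-to-Neumann (DtN) map. They left open the cases of an unknown $k$, of a layered background, and of finitely many measurements.

We prove a Lipschitz estimate for an entire unknown partition, together with its unknown values, from a single measurement (Theorem \ref{main}). The geometric assumption is a lower bound on the volumes of the simplices of some triangulation adapted to $\gamma$. Almost every voltage can be used, and it can be chosen before the a priori bounds are known. An example shows that ``almost every'' cannot be replaced by ``every nonconstant''. We also characterize the families of uniformly Lipschitz polyhedra, with a bounded number of faces, on which the estimate of \cite{ABFV} holds. On each of them the estimate persists with $k$ unknown and with one measurement (Theorem \ref{incl}).

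When the partition is known, Lipschitz stability is due to Alessandrini and Vessella \cite{AV}, and finitely many measurements suffice \cite{AS,H19}. Unknown tetrahedral partitions were treated in \cite{BdHFV} for the Helmholtz equation, where the unknown is not in the principal part. For \eqref{cond}, Lipschitz estimates from the DtN map are available for a polygon in a homogeneous or layered medium \cite{BF,BFV} and for a polygon of unknown conductivity \cite{Dai}. The result of \cite{ABFV} was extended to elasticity in \cite{Elast}. Hanke \cite{Hanke} obtained Lipschitz stability for a polygon of known conductivity from two measurements. Stability from one measurement has been studied for convex polygons and polyhedra in \cite{LT,Tsou}.

Three recent papers are particularly close to ours. Harrach \cite{H26} proved that one random current \emph{uniquely} determines every piecewise polynomial conductivity on an unknown polyhedral subdivision; his theorem gives no stability estimate. Alberti, Sanna and Santacesaria \cite{ASS}, extending \cite{APSS}, gave a rank criterion for Lipschitz stability from one random experiment on $C^2$ manifolds of unknowns, and verified it for $W^{2,\infty}$ conductivities. C\^arstea \cite{Car} showed that for analytic finite-dimensional problems uniqueness implies \emph{H\"older} stability, with an unspecified exponent. From \cite{H26,ASS} we take the principle, going back to \cite{SYC}, that infinite rank makes one generic input sufficient. From \cite{Car} we take the use of analyticity and of Noetherianity.

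To our knowledge, Lipschitz stability for \eqref{cond} on a general unknown triangulation is new even for the full DtN map. The usual strategy is to bound the first derivative of the forward map from below, and here this derivative is not injective. A facet with no jump across it can be moved at no cost, and two close conductivities may have unrelated triangulations. Moreover, solutions can be very singular where several pieces meet.

We therefore work with derivatives of all orders. The curve selection lemma reduces the estimate to pairs of analytic arcs $\gamma_s,\tg_s$. We show that if the Taylor coefficients of the difference of the DtN maps have finite rank up to order $m$, then $\|\gamma_s-\tg_s\|_{L^1}=O(s^{m+1})$. The proof moves from cell to cell using singular solutions, as in \cite{Isakov,AV}, but what is propagated is finiteness of rank rather than smallness. It never approaches an edge or a vertex. These are dealt with by a geometric inequality, which says that $\gamma-\tg$ cannot concentrate near a set of codimension two.

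The method has two limitations. Our constants are not effective and, unlike that of \cite{ABFV}, depend on the domain itself; they also depend on the chosen voltage. Moreover, partitions whose cells do not meet face to face have to be refined to a triangulation first, and we do not know whether the constant can be bounded in terms of the original cells.

Section \ref{sec2} contains the assumptions and the statements. Section \ref{sec3} is devoted to the geometry of triangulations, and Section \ref{sec4} to the dependence of the DtN map and of the Green's function on the parameters. The estimate along arcs is obtained in Section \ref{sec5}. Theorems \ref{main} and \ref{incl} are proved in Sections \ref{sec6} and \ref{sec7}. A gradient estimate and the example are placed in the appendices.

\section*{Notation}
We write $B_r(x)$ for open balls, $|A|$ for the volume of $A$, $\NN_\rho(A)$ for its $\rho$-neighborhood, and $d_H$ for the Hausdorff distance. The fundamental solution of $-\Delta$ is $\Gamma(x)=\Gamma(|x|)$.

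A \emph{polyhedron} is a nonempty finite union of closed $n$-simplices. A \emph{triangulation} of a polyhedron $P$ is a finite family of $n$-simplices with union $P$, any two of which are disjoint or meet in a common face. Faces of dimension $n-1$ are called \emph{facets}. The \emph{nodal function} of a vertex is the continuous function on $P$ which is affine on each simplex, equals $1$ at that vertex and vanishes at the others. Finitely many given polytopes in $P$ are always unions of faces of some triangulation of $P$.

\section{Assumptions and main results}\label{sec2}
\subsection{Assumptions on the conductivities and on the inclusions}
Let $\om\subset\RR^n$ be a bounded Lipschitz domain of diameter $R_0$, and let $\Sigma\subset\partial\om$ be open and nonempty. Let $r_0,\lambda\in(0,1)$.

\begin{definition}
Given a polyhedron $P\subset\overline\om$, the class $\mathfrak C=\mathfrak C(P,r_0,\lambda)$ consists of the functions $\gamma:\RR^n\to[\lambda,\lambda^{-1}]$ which equal $1$ outside $P$ and are constant in the interior of each simplex of some triangulation of $P$ whose simplices have volume at least $r_0^n$.
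\end{definition}

The triangulation depends on $\gamma$. We consider two settings.
\begin{description}
\item[(I) Partition in the interior.] $P\subset\om$ and $\Sigma$ is arbitrary. We put $\mathfrak C_\Sigma=\mathfrak C$.
\item[(II) Partition of the whole body.] $P=\overline\om$ and $\Sigma$ is an $(n-1)$-dimensional disc. We denote by $\mathfrak C_\Sigma$ the set of $\gamma\in\mathfrak C$ whose triangulation can be chosen with a facet containing the concentric disc $2\Sigma$ of twice the radius.
\end{description}
In (I) the set $P$ is just a search region, since $\gamma$ may equal $1$ on many simplices.

\begin{definition}
The class $\mathfrak I=\mathfrak I(r_0,M_0,N_0)$ consists of the polyhedra $D\subset\om$ such that $\dist(D,\partial\om)\geq r_0$, $\partial D$ is contained in $N_0$ hyperplanes, and $\partial D$ is Lipschitz with constants $r_0,M_0$. The last condition means that, in suitable orthonormal coordinates centered at any point of $\partial D$, the set $D$ agrees in $\{|x'|<r_0,\ |x_n|<2M_0r_0\}$ with the subgraph of an $M_0$-Lipschitz function.
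\end{definition}

Nothing is assumed on the topology of $D$. The conductivity of an inclusion ranges in $I_\lambda=\{k\in[\lambda,\lambda^{-1}]:|k-1|\geq\lambda\}$.

\subsection{The local Dirichlet-to-Neumann map and the measurement}
Let $X$ be the closure in $H^{1/2}(\partial\om)$ of the functions supported in $\Sigma$. The local DtN map $\Lambda_\gamma:X\to X^*$ is given by
\[
\langle\Lambda_\gamma g,g'\rangle=\int_\om\gamma\nabla u\cdot\nabla v\,dx,
\]
where $u\in H^1(\om)$ solves \eqref{cond} with trace $g$ and $v\in H^1(\om)$ has trace $g'$. We denote the operator norm by $\|\cdot\|_*$, and write $\Lambda_{D,k}$ when $\gamma=1+(k-1)\chi_D$. If $\widetilde v$ is the solution for $\tg$ with trace $g'$, Alessandrini's identity reads
\begin{equation}\label{aless}
\langle(\Lambda_\gamma-\Lambda_{\tg})g,g'\rangle=\int_\om(\gamma-\tg)\nabla u\cdot\nabla\widetilde v\,dx.
\end{equation}

Fix any sequence $f_i\in X$ with dense span and $\sum_i\|f_i\|_X<\infty$. The applied voltage is
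\begin{equation}\label{random}
f=\sum_{i\geq1}\xi_if_i,\qquad \xi_i\text{ independent and uniformly distributed in }[-1,1].
\end{equation}
``Almost every $f$'' refers to this distribution. Only finitely many moments of the resulting current will be used, so for $\varphi\in X^*$ we put
\[
|\varphi|_M=\max_{i\leq M}|\langle\varphi,f_i\rangle|\leq C\|\varphi\|_{X^*}.
\]

\subsection{The main results}
\begin{theorem}\label{main}
Let $\om,\Sigma,P$ be as in {\rm(I)} or {\rm(II)}. Almost every $f$ has the following property. For all $r_0,\lambda\in(0,1)$ there exist $C$ and $M$ such that
\begin{equation}\label{mainest}
\|\gamma-\tg\|_{L^1(\om)}\leq C\,|\Lambda_\gamma f-\Lambda_{\tg}f|_M\qquad\text{for all }\gamma,\tg\in\mathfrak C_\Sigma.
\end{equation}
\end{theorem}

The norm of $L^1$ cannot be replaced by that of $L^p$ with $p>1$. Indeed, displacing an interface by moving a vertex a distance $t$ changes $\gamma$ by about $t^{1/p}$ in $L^p$, while $\Lambda_\gamma$ changes by $O(t)$ (Lemma \ref{analytic}).

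Let $J_\gamma$ be the union of the facets, not contained in $\partial\om$, across which $\gamma$ jumps.

\begin{corollary}\label{cor}
{\rm(a)} If in Theorem \ref{main} the sets $J_\gamma,J_{\tg}$ are nonempty and all the jumps across them have size at least $\kappa_0$, then
\[
\kappa_0\,d_H(J_\gamma,J_{\tg})\leq C\,|\Lambda_\gamma f-\Lambda_{\tg}f|_M.
\]
{\rm(b)} If $P=\overline\om$ and $\Sigma$ is any nonempty open subset of $\partial\om$, there is $C=C(\om,\Sigma,r_0,\lambda)$ such that
\[
\|\gamma-\tg\|_{L^1(\om)}\leq C\|\Lambda_\gamma-\Lambda_{\tg}\|_*\qquad\text{for all }\gamma,\tg\in\mathfrak C.
\]
\end{corollary}

For two-phase media no assumption on triangulations is needed.

\begin{theorem}\label{incl}
Let $\Sigma\subset\partial\om$ be open and nonempty. For almost every $f$, for all $r_0,M_0,N_0$ and for every subfamily $\mathfrak F\subset\mathfrak I$, the following statements are equivalent. In each of them $D,\tD$ range over $\mathfrak F$.
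\begin{itemize}
\item[\rm(a)] There is $C$ such that $d_H(\partial D,\partial\tD)\leq C|D\triangle\tD|$.
\item[\rm(b)] There are a positive $k\neq1$ and $C$ such that $d_H(\partial D,\partial\tD)\leq C\|\Lambda_{D,k}-\Lambda_{\tD,k}\|_*$.
\item[\rm(c)] For every $\lambda\in(0,1)$ there are $C$ and $M$ such that, for all $k,\widetilde k\in I_\lambda$,
\[
d_H(\partial D,\partial\tD)+|k-\widetilde k|\leq C\,|\Lambda_{D,k}f-\Lambda_{\tD,\widetilde k}f|_M.
\]
\end{itemize}
\end{theorem}

\begin{remark}
The main theorem of \cite{ABFV} gives (b) for a family $\mathfrak D$ of uniformly Lipschitz polyhedra in $\RR^3$ at distance at least $r_0$ from $\partial\om$. They are homeomorphic to a ball, their edges and faces have size at least $r_0$, and their face and dihedral angles stay away from $0,\pi,2\pi$. Their number of faces is bounded, so $\mathfrak D$ lies in a class $\mathfrak I$, and (c) holds on all of $\mathfrak D$. Independently of \cite{ABFV}, inequality \eqref{hausL1} below gives (a) whenever the functions $1+\chi_D$ belong to a fixed class $\mathfrak C$; angles close to $\pi$ are then allowed. Condition (a) is not automatic: it fails for a cube with an arbitrarily small pyramid of fixed shape on one face.
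\end{remark}

Some voltages do have to be excluded.

\begin{proposition}\label{example}
Let $\Sigma=\partial\om$ and $g=x_1|_{\partial\om}$. There is a conductivity $\gamma\not\equiv1$, in a class $\mathfrak C$ of type {\rm(I)}, such that $\Lambda_\gamma g=\Lambda_1g$.
\end{proposition}

The proof of Theorem \ref{main} has four steps.
\begin{enumerate}
\item Most of the mass of $|\gamma-\tg|$ lies away from any given finite union of planes of codimension two (Proposition \ref{morrey}).
\item Along an analytic arc, the Green's function has a Taylor expansion with explicit singularities on the facets (Lemma \ref{smooth}).
\item If $\|\gamma_s-\tg_s\|_{L^1}$ vanishes exactly to order $m$, some Taylor coefficient of $\Lambda_{\gamma_s}-\Lambda_{\tg_s}$ of order at most $m$ has infinite rank (Proposition \ref{rank}).
\item Almost every $f$ is annihilated by no such coefficient, and curve selection gives \eqref{mainest}.
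\end{enumerate}

\section{Some geometric results on triangulations}\label{sec3}
In this section triangulations of $P$ have simplices of volume at least $r_0^n$, and constants depend only on $P,R_0,r_0$.

\subsection{Parameters and deformations}
The number of simplices is at most $|P|r_0^{-n}$. Their heights are bounded from below, so the nodal functions have uniformly bounded gradients. Two nearby points $x,y$ of the fixed polyhedron $P$ can be joined in $P$ by a polygonal path of length at most $C|x-y|$. Hence \emph{the nodal functions are uniformly Lipschitz on $P$}.

\begin{lemma}\label{fat}
Let $F$ be a facet, $v\in F$ and $0<R\leq R_0$. There is a ball of radius $cR$, centered on $F$ and contained in $B_{R/2}(v)$, which meets no other facet.
\end{lemma}
\begin{proof}
Take the center $v+R(z-v)/(4R_0)$, where $z$ is the barycenter of $F$. There the nodal functions of the vertices of $F$ are at least $R/(4nR_0)$. On any other facet one of these functions vanishes identically.
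\end{proof}

There are finitely many combinatorial types of triangulations. In setting (II) we include in the type the label of the facet containing $2\Sigma$. For a given type, a conductivity $\gamma_\theta\in\mathfrak C_\Sigma$ is described by the list $\theta\in\RR^d$ of the vertices $v_i$ and of the values on the simplices. Let $\Theta$ be the set of admissible lists. The map $\theta\mapsto\gamma_\theta$ need not be injective.

\begin{lemma}\label{param}
The set $\Theta$ is compact and semialgebraic. For every $\theta^0\in\Theta$ there are bi-Lipschitz maps $\Phi_\theta$ of $\RR^n$, defined for $\theta\in\RR^d$ near $\theta^0$ and affine in $\theta$, such that $\Phi_{\theta^0}$ is the identity and each $\Phi_\theta$ is the identity on a fixed neighborhood of $\overline\Sigma$. If $\theta\in\Theta$, then $\Phi_\theta$ maps $\om$ onto $\om$ and each simplex of $\theta^0$ onto the corresponding simplex of $\theta$.
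\end{lemma}
\begin{proof}
Admissibility is a first order condition over $\RR$, so $\Theta$ is semialgebraic by the Tarski--Seidenberg theorem. It is clearly bounded. Let $\theta_j\in\Theta$ converge to $\theta$. The simplicial homeomorphisms of $P$ carrying the triangulation of $\theta_1$ to that of $\theta_j$ are uniformly Lipschitz, and so are their inverses, because both are bounded combinations of nodal functions. Their limit is a homeomorphism of $P$ which is affine on each simplex. Hence $\theta\in\Theta$.

Extend the nodal functions $\phi_i$ of $\theta^0$ to compactly supported Lipschitz functions on $\RR^n$, and put
\[
\Phi_\theta(x)=x+\chi(x)\sum_i\phi_i(x)(v_i-v_i^0).
\]
In setting (I) take $\chi\in C_c^\infty(\om)$ equal to $1$ on $P$; all the claims follow. In setting (II) let $F$ be the facet containing $2\Sigma$ and $K$ the only simplex containing $F$. Take a smooth $\chi$ which vanishes near $\overline\Sigma$ and equals $1$ on all other facets and all other simplices. For $\theta\in\Theta$ the vertices of $F$ stay in the hyperplane of $\Sigma$. Thus $\Phi_\theta$ maps $F$ injectively into this hyperplane, and it is the simplicial map on the relative boundary of $F$. So $F$, hence $\partial K$, hence $K$, has the required image.
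\end{proof}

\subsection{The difference of two conductivities does not concentrate}
The overlay of two triangulations may have arbitrarily small cells. Nevertheless the following estimate holds.

\begin{proposition}\label{morrey}
For all $\gamma,\tg\in\mathfrak C$, $x\in\RR^n$ and $r>0$,
\begin{equation}\label{morreyest}
\int_{B_r(x)}|\gamma-\tg|\leq Cr^{n-1}\|\gamma-\tg\|_{L^1(\om)}.
\end{equation}
\end{proposition}
\begin{proof}
We may assume $x\in P$ and $r\leq R_0$. Put $q=\gamma-\tg$ and $E(r)=r^{1-n}\int_{B_r(x)}|q|$. Let $\mathcal E$ be the set of nonzero values taken at $x$ by the nodal functions of the two triangulations. It has at most $2n+2$ elements. We claim that, for a large constant $A$,
\begin{equation}\label{claim}
E(r)\leq CE(R)\qquad\text{if }4r\leq R\leq R_0\ \text{ and }\ \mathcal E\cap[r/A,AR]=\emptyset.
\end{equation}
This implies \eqref{morreyest}. Indeed, $[r,R_0]$ splits into a bounded number of intervals, each of which either satisfies the conditions in \eqref{claim} or has endpoints of bounded ratio. On the latter we use $E(r')\leq(R'/r')^{n-1}E(R')$.

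\emph{Step 1: conical structure.} Call a vertex of the first triangulation active if its nodal function exceeds $AR$ at $x$. The other nodal functions are less than $r/A$ at $x$. Let $v$ be obtained from $x$ by setting the inactive barycentric coordinates to zero and normalizing the rest. For large $A$ it is well defined and $|v-x|\leq r$.

Suppose a simplex $K$ meets $B_R(x)$. By the Lipschitz bound, for large $A$ all active vertices belong to $K$, and the corresponding barycentric coordinates of $K$ are positive on $B_R(x)$. The remaining ones vanish at $v$. Hence $K$ agrees in $B_R(x)$ with a cone of vertex $v$, and each facet meeting $B_R(x)$ contains $v$. Arguing likewise for $\tg$, we obtain
\[
\gamma(y)=g(y-v),\qquad\tg(y)=\widetilde g(y-\widetilde v),\qquad y\in B_R(x),
\]
where $g,\widetilde g$ are positively homogeneous of degree zero, and $w=v-\widetilde v$ satisfies $|w|\leq2r$.

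\emph{Step 2: Euler's identity.} By homogeneity, in the sense of distributions in $B_R(x)$,
\begin{equation}\label{euler}
(y-\widetilde v)\cdot\nabla q=(y-\widetilde v)\cdot\nabla\gamma=w\cdot\nabla\gamma.
\end{equation}
The right-hand side is a measure carried by the facets $F\ni v$, with a constant density $b_F$ on each. Test \eqref{euler} with a standard bump function on the ball given by Lemma \ref{fat}. This gives $|b_F|R^{n-1}\leq C\int_{B_R(x)}|q|$, that is, $|b_F|\leq CE(R)$. Therefore the total variation of $w\cdot\nabla g$ on $B_\rho(0)$ is at most $CE(R)\rho^{n-1}$ for all $\rho>0$.

\emph{Step 3: conclusion.} In $B_R(x)$ write $q=q_1+q_2$, with
\[
q_1(y)=g(y-v)-g(y-\widetilde v),\qquad q_2(y)=(g-\widetilde g)(y-\widetilde v).
\]
By Step 2, $\int_{B_\rho(\widetilde v)}|q_1|\leq CE(R)(\rho+2r)^{n-1}$. Taking $\rho=R/2$ we get $\int_{B_{R/2}(\widetilde v)}|q_2|\leq CE(R)R^{n-1}$. By homogeneity, $\int_{B_{2r}(\widetilde v)}|q_2|\leq CE(R)r^n/R$. Since $B_r(x)\subset B_{2r}(\widetilde v)$, adding the bound for $q_1$ with $\rho=2r$ proves \eqref{claim}.
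\end{proof}

If $Z$ is a finite union of planes of dimension $n-2$, then $P\cap\NN_\rho(Z)$ is covered by $C_Z\rho^{2-n}$ balls of radius $\rho\leq1$. Hence
\begin{equation}\label{noconc}
\int_{\NN_\rho(Z)}|\gamma-\tg|\leq C_Z\,\rho\,\|\gamma-\tg\|_{L^1(\om)}.
\end{equation}
Moreover, under the assumptions of Corollary \ref{cor}(a),
\begin{equation}\label{hausL1}
\kappa_0\,d_H(J_\gamma,J_{\tg})\leq C\|\gamma-\tg\|_{L^1(\om)}.
\end{equation}
To see this, let $x\in J_\gamma$ and $r=\dist(x,J_{\tg})>0$. Lemma \ref{fat} gives a ball of radius $cr$ in $B_r(x)$ which is bisected by $J_\gamma$ and on which $\tg$ is constant. So the left-hand side of \eqref{morreyest} is at least $c\kappa_0r^n$. Then exchange $\gamma$ and $\tg$.

\section{On the regularity of the DtN map and of the Green's function}\label{sec4}
\subsection{Analyticity of the DtN map}
As in \cite{ABFV,BFV}, we pull the equation back to a fixed partition.

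\begin{lemma}\label{analytic}
Near each $\theta^0\in\Theta$, the map $\theta\mapsto\Lambda_{\gamma_\theta}$ is the restriction to $\Theta$ of a real analytic map from an open subset of $\RR^d$ to $\mathcal L(X,X^*)$.
\end{lemma}
\begin{proof}
Composition with $\Phi_\theta$ does not change traces belonging to $X$. So $\Lambda_{\gamma_\theta}$ is the local DtN map of the matrix
\[
A_\theta=(\gamma_\theta\circ\Phi_\theta)\,(D\Phi_\theta)^{-1}(D\Phi_\theta)^{-T}\det D\Phi_\theta.
\]
The first factor equals a coordinate of $\theta$ on each simplex of $\theta^0$, and $1$ outside $P$. Thus $A_\theta$ makes sense for all $\theta$ near $\theta^0$, is uniformly elliptic, and is analytic with values in $L^\infty$. The claim follows since inversion of bounded operators is analytic.
\end{proof}

\subsection{Reflection at a flat interface}
We recall the method of images. Let $h(x)=\nu\cdot x-c$ with $|\nu|=1$, and let $\sigma x=x-2h(x)\nu$. Suppose the conductivity equals $a_\pm$ on $\{\pm h>0\}$, and put $\kappa=(a_+-a_-)/(a_++a_-)$. If $v$ is a solution in a ball centered on $\{h=0\}$, the transmission conditions show that
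\[
v^+=v\ \text{ on }\{h\geq0\},\qquad v^+=(1-\kappa)v+\kappa\,v\circ\sigma\ \text{ on }\{h<0\}
\]
is harmonic in the ball. Conversely,
\begin{equation}\label{reflect}
v=\mathcal Rv^+:=v^++\frac{a_+-a_-}{2a_-}\,(v^+-v^+\circ\sigma)\qquad\text{on }\{h<0\}.
\end{equation}
In particular $v$ is smooth up to the interface from both sides, and unique continuation holds across it. Let $\eta$ be a radial mollifier of small radius. For $y$ near the center of the ball, the mean value property gives
\begin{equation}\label{mean}
v^+(y)=\int v\,\psi_y\,dx,\qquad
\psi_y(x)=\begin{cases}\eta(x-y)+\kappa\,\eta(\sigma x-y),&h(x)>0,\\(1-\kappa)\,\eta(x-y),&h(x)<0.\end{cases}
\end{equation}
The two-phase fundamental solution is
\begin{equation}\label{biphase}
\widehat\Gamma(y,z)=\begin{cases}a_\pm^{-1}\big(\Gamma(y-z)\pm\kappa\,\Gamma(y-\sigma z)\big),&\pm h(y)>0,\ \pm h(z)>0,\\ 2(a_++a_-)^{-1}\Gamma(y-z),&h(y)h(z)<0.\end{cases}
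\end{equation}

\subsection{The Green's function along an arc}\label{arcs}
Let $\Theta,\widetilde\Theta$ be two parameter sets, possibly of different types. Let $\theta(s)\in\Theta$ and $\widetilde\theta(s)\in\widetilde\Theta$ be defined for small $s\geq0$ and analytic at $s=0$. We denote the conductivities by $\gamma_s,\tg_s$, and mark with a tilde the objects associated with the second arc. Smoothness in $s$ is understood for small $s\geq0$. The superscript $(l)$ denotes the coefficient of $s^l$ in the Taylor expansion at $s=0$.

Following \cite{AV}, we enlarge the domain. Let $B^\sharp$ be a small ball centered on $\Sigma$, with $\overline{B^\sharp}\cap\partial\om\subset\Sigma$, on which the deformations of Lemma \ref{param} based at $\theta(0)$ and $\widetilde\theta(0)$ are the identity. Put $\oms=\om\cup B^\sharp$ and $\om_0=B^\sharp\setminus\overline\om$. Let $G_s(y,z)=G_s(z,y)$ be the Dirichlet Green's function of $-\dive(\gamma_s\nabla\,\cdot)$ in $\oms$. For $y\in\om_0$ the trace of $G_s(\cdot,y)$ on $\partial\om$ belongs to $X$. With $T_s=\Lambda_{\gamma_s}-\Lambda_{\tg_s}$, identity \eqref{aless} gives
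\begin{equation}\label{ST}
S_s(y,z):=G_s(y,z)-\tG_s(y,z)=-\langle T_sG_s(\cdot,y),\tG_s(\cdot,z)\rangle,\qquad y,z\in\om_0.
\end{equation}

Let $\mathcal H$ be the family of hyperplanes containing a facet of $\theta(0)$ or of $\widetilde\theta(0)$, and $Z$ the union of their pairwise intersections. A \emph{cell} is a component $U$ of $\oms\setminus\bigcup\mathcal H$. On compact subsets of $U$ and for small $s$, $\gamma_s$ equals a constant $a_U(s)$, analytic in $s$.

A \emph{regular point} is a point of $\oms$ lying on exactly one hyperplane of $\mathcal H$. It separates two cells $U_+,U_-$. In a small ball $B$ centered at it,
\[
\gamma_s=a_\pm(s):=a_{U_\pm}(s)\quad\text{on }\{\pm h_s>0\},\qquad h_s(x)=\nu_s\cdot x-c_s,\quad|\nu_s|=1,
\]
where $h_s$ is analytic in $s$. If the point is not on a facet of $\theta(0)$, then $a_+=a_-$ and we take $h_s$ independent of $s$. The same description holds for $\tg_s$, with $\widetilde h_0=h_0$. We define $\sigma_s,\kappa(s),\mathcal R_s,\psi_{s,y},\widehat\Gamma_s$ accordingly, and put $\beta=\kappa/a_+$.

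\begin{lemma}\label{smooth}
\begin{itemize}
\item[\rm(i)] If $U\neq U'$ are cells, $G_s(y,z)$ is smooth in $(s,y,z)$ near $\{0\}\times U\times U'$. The function $G_s(y,z)-a_U(s)^{-1}\Gamma(y-z)$ is smooth near $\{0\}\times U\times U$. For $y\in\om_0$, the trace of $G_s(\cdot,y)$ is smooth in $s$ with values in $X$.
\item[\rm(ii)] At a regular point there are a concentric ball $B'\subset B$ and a function $\omega_s(y,z)$, smooth in $(s,y,z)$ for $y,z\in B'$, such that for $y,z\in B'\cap\{h_s>0\}$
\[
G_s(y,z)=a_+(s)^{-1}\Gamma(y-z)+\beta(s)\Gamma(y-\sigma_sz)+\omega_s(y,z).
\]
\item[\rm(iii)] Let $B''$ be a ball whose closure lies in a cell and is disjoint from $\overline B$. The harmonic continuation $G_s^+(y,z)$ in the variable $y$ is smooth in $(s,y,z)$ for $y\in B'$, $z\in B''$.
\end{itemize}
\end{lemma}
\begin{proof}
Call a family $\varphi_{s,y}(x)$ piecewise smooth if, on each simplex of $\theta(s)$ and on $\oms\setminus P$, it is the restriction of a smooth function of $(s,y,x)$, $x\in\RR^n$. Put $\Phi_s=\Phi_{\theta(s)}$. Then $(\varphi_{s,y}\circ\Phi_s)\det D\Phi_s$ is smooth in $(s,y)$ with values in $L^\infty(\oms)$. Let $u_{s,y}=\int G_s(\cdot,x)\varphi_{s,y}(x)\,dx$. Since
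\[
-\dive\big(A_{\theta(s)}\nabla(u_{s,y}\circ\Phi_s)\big)=(\varphi_{s,y}\circ\Phi_s)\det D\Phi_s,
\]
the function $u_{s,y}\circ\Phi_s$ is smooth with values in $H^1_0(\oms)$. Hence the trace of $u_{s,y}$ on $\partial\om$ is smooth with values in $X$, and for two piecewise smooth families
\begin{equation}\label{pair}
\iint G_s(x,x')\,\varphi_{s,y}(x)\,\varphi'_{s,z}(x')\,dx\,dx'\quad\text{is smooth in }(s,y,z).
\end{equation}

For (i), use the families $\eta(\cdot-y)$, $\eta(\cdot-z)$ and the mean value property, applied to $G_s$ or to $G_s-a_U^{-1}\Gamma$. For (iii), use $\psi_{s,y}$ and $\eta(\cdot-z)$, together with \eqref{mean}. For (ii), observe that $G_s-\widehat\Gamma_s$ is a solution in $B$ in each variable. By \eqref{mean} and \eqref{biphase} we can take
\[
\omega_s(y,z)=\iint(G_s-\widehat\Gamma_s)(x,x')\,\psi_{s,y}(x)\,\psi_{s,z}(x')\,dx\,dx'.
\]
The contribution of $G_s$ is smooth by \eqref{pair}. For that of $\widehat\Gamma_s$, change variables by a rigid motion, smooth in $s$, which takes $\{h_0>0\}$ to $\{h_s>0\}$. We obtain a finite sum of integrals over fixed sets of fixed locally integrable kernels against smooth families.
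\end{proof}

\section{An estimate along analytic arcs}\label{sec5}
We keep the notation of Section \ref{arcs}.

\begin{proposition}\label{rank}
Let $m\geq0$. If $T^{(0)},\dots,T^{(m)}$ have finite rank, then
\[
\|\gamma_s-\tg_s\|_{L^1(\om)}=O(s^{m+1})\qquad\text{as }s\to0^+.
\]
\end{proposition}
\begin{proof}
We write $\equiv$ for equality up to $O(s^{m+1})$. By Lemma \ref{smooth}(i), the coefficients $S^{(l)}(y,z)$ are defined for distinct points $y,z$ of the cells, and are harmonic in each variable.

Call a pair of cells $(U,U')$ \emph{degenerate} if there is $N$ such that, for all $l\leq m$,
\begin{equation}\label{det}
\det\big[S^{(l)}(y_i,z_j)\big]_{i,j=1}^N=0\qquad\text{whenever }y_i\in U,\ z_j\in U',\ y_i\neq z_j\text{ for all }i,j.
\end{equation}
These configurations form a connected open set because $n\geq2$, and the determinant is analytic on it. So the pair is degenerate as soon as the kernels $S^{(l)}$, $l\leq m$, have finite rank on one product of disjoint balls in $U\times U'$. Degeneracy is symmetric in $U,U'$.

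\emph{Step 1: if $U$ meets $\om_0$, then $(U,U)$ is degenerate.} By \eqref{ST} and Leibniz' rule, for $y,z\in U\cap\om_0$ the kernel $S^{(l)}$ is a sum of terms $-\langle T^{(i)}G^{(j)}(\cdot,y),\tG^{(j')}(\cdot,z)\rangle$ with $i+j+j'=l$. For $l\leq m$ each of them has finite rank.

\emph{Step 2: if $(U,U)$ is degenerate, then $a_U\equiv\widetilde a_U$.} On $U\times U$ we have $S^{(l)}=c_l\Gamma(y-z)+$ a smooth function, with $c_l=(a_U^{-1}-\widetilde a_U^{-1})^{(l)}$. Fix distinct points $y_i$ and let $z_i\to y_i$. If $c_l\neq0$, the diagonal entries in \eqref{det} tend to infinity while the others stay bounded, so the determinant does not vanish. Thus $c_l=0$ for $l\leq m$. By continuity, \eqref{det} now holds also for $z_i=y_i$.

\emph{Step 3: if $(U_+,U_+)$ is degenerate, then at a regular point between $U_+$ and $U_-$}
\begin{equation}\label{match}
a_+\equiv\widetilde a_+,\qquad a_-\equiv\widetilde a_-,\qquad(a_+-a_-)(h_s-\widetilde h_s)\equiv0.
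\end{equation}
The first relation is Step 2. Since $\kappa=a_+\beta$ and $a_-=a_+(1-\kappa)/(1+\kappa)$, it remains to show that $\beta\equiv\widetilde\beta$ and $\beta\,(h_s-\widetilde h_s)\equiv0$. If this fails, there is $l\leq m$ such that
\[
\beta-\widetilde\beta=b\,s^l+O(s^{l+1}),\qquad\beta\,(h_s-\widetilde h_s)=V s^l+O(s^{l+1}),
\]
where the number $b$ and the affine function $V$ are not both zero. From $(\nu_s-\widetilde\nu_s)\cdot(\nu_s+\widetilde\nu_s)=0$ we get $\nabla V\cdot\nu_0=0$.

By Lemma \ref{smooth}(ii), on $(B'\cap U_+)^2$ the kernel $S^{(l)}$ is the sum of a function smooth on $B'\times B'$ and of $Q^{(l)}$, where
\[
Q_s(y,z)=\beta\,\Gamma(y-\sigma_sz)-\widetilde\beta\,\Gamma(y-\widetilde\sigma_sz).
\]
Choose distinct points $\zeta_1,\dots,\zeta_N\in B'\cap\{h_0=0\}$, with all $V(\zeta_i)\neq0$ if $V\neq0$. Put $y_i=z_i=\zeta_i+t\nu_0$. As $t\to0^+$ the off-diagonal entries in \eqref{det} stay bounded, because $y_i-\sigma_0y_j$ stays away from zero for $i\neq j$. On the diagonal,
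\[
Q_s(y,y)=(\beta-\widetilde\beta)\,\Gamma(2\widetilde h_s(y))+\beta\,\big[\Gamma(2h_s(y))-\Gamma(2\widetilde h_s(y))\big],
\]
whence
\[
Q^{(l)}(y_i,y_i)=b\,\Gamma(2t)+2V(\zeta_i)\,\Gamma'(2t).
\]
Both $|\Gamma(2t)|$ and $|\Gamma'(2t)/\Gamma(2t)|$ tend to infinity. So all diagonal entries tend to infinity in modulus, which contradicts \eqref{det}.

\emph{Step 4: in the situation of Step 3, $(U_-,U_-)$ is degenerate.} We show that if $(U_+,U')$ is degenerate, then so is $(U_-,U')$. Applying this with $U'=U_+$, and then by symmetry with $U'=U_-$, gives the claim.

Shrinking $B$ if necessary, take $B''\subset U'$ as in Lemma \ref{smooth}(iii), and put $S_s^+=G_s^+-\tG_s^+$. The Taylor coefficients of $S_s^+$ are harmonic in $y\in B'$ and agree with those of $S_s$ for $y\in B'\cap U_+$. By \eqref{det} and analytic continuation, those of order at most $m$ have finite rank on $B'\times B''$. For $y$ in a small ball of $B'\cap U_-$ and $z\in B''$, formula \eqref{reflect} gives
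\[
S_s(\cdot,z)=\mathcal R_sS_s^+(\cdot,z)+(\mathcal R_s-\widetilde{\mathcal R}_s)\tG_s^+(\cdot,z).
\]
The last term is $O(s^{m+1})$ by \eqref{match}, which also gives $(a_+-a_-)(\sigma_s-\widetilde\sigma_s)\equiv0$. Hence, for $l\leq m$, the kernel $S^{(l)}$ is obtained from the coefficients of $S_s^+$ of order at most $l$ by linear operators acting only in $y$. So it has finite rank.

\emph{Step 5: conclusion.} The open set $\oms\setminus Z$ is connected. Thus any two cells are joined by a finite chain in which consecutive cells share a regular point. By Steps 1 and 4, $(U,U)$ is degenerate for every cell. Hence $a_U\equiv\widetilde a_U$ for every cell, and \eqref{match} holds at every regular point.

It follows that each point of $P\setminus Z$ is the center of a ball $B$ with $\int_B|\gamma_s-\tg_s|=O(s^{m+1})$. At a regular point, indeed,
\[
\int_B|\gamma_s-\tg_s|\leq C\Big(|a_+-\widetilde a_+|+|a_--\widetilde a_-|+|a_+-a_-|\sup_B|h_s-\widetilde h_s|\Big).
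\]
At a point of a cell, or at a point of $\partial\om\setminus Z$ in setting (II), we have $\gamma_s-\tg_s=a_U-\widetilde a_U$ on $B\cap\om$ for a single cell $U$. By \eqref{noconc} we can fix $\rho>0$, independent of $s$, such that
\[
\|\gamma_s-\tg_s\|_{L^1(\om)}\leq2\int_{P\setminus\NN_\rho(Z)}|\gamma_s-\tg_s|.
\]
Finitely many of the above balls cover $P\setminus\NN_\rho(Z)$, and the proof is complete.
\end{proof}

\section{Lipschitz stability: proof of Theorem \ref{main}}\label{sec6}
The following lemma is a variant of \cite[Lemma 1]{H26}; see also \cite{SYC,ASS}.

\begin{lemma}\label{generic}
Let $A\subset\RR^d$ and let $a\mapsto L_a\in\mathcal L(X,X^*)$ be locally H\"older continuous on $A$. For almost every $f$, we have $L_af\neq0$ for all $a\in A$ such that $L_a$ has infinite rank.
\end{lemma}
\begin{proof}
By Lindel\"of's theorem it suffices to argue in a bounded neighborhood $A'\subset A$ of a point $a^0$ at which the rank is infinite. Let $\alpha$ be a H\"older exponent there and let $N>d/\alpha$. There is a set $I$ of $N$ indices for which the $L_{a^0}f_i$, $i\in I$, are independent. Shrinking $A'$, we have $\|\sum_{i\in I}\xi_iL_af_i\|\geq c\max_{i\in I}|\xi_i|$ on $A'$. Conditioning on the other $\xi_i$, we see that $\|L_af\|\leq t$ has probability at most $Ct^N$, for each $a\in A'$.

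Take a $\delta$-net of $A'$ with at most $C\delta^{-d}$ points. If $L_af=0$ for some $a\in A'$, then $\|L_{a'}f\|\leq C\delta^\alpha$ at a point $a'$ of the net. The probability of this event is at most $C\delta^{\alpha N-d}$, which tends to $0$ with $\delta$.
\end{proof}

We use two classical facts of real analytic geometry \cite{Loj,BM}. The ring of germs of real analytic functions at a point is Noetherian. If $\mathcal A$ is a semianalytic set and $a\in\overline{\mathcal A}$, there is an analytic curve $c(s)$, $|s|<1$, with $c(0)=a$ and $c(s)\in\mathcal A$ for $s>0$ (curve selection lemma).

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Choice of $f$.} It suffices to consider rational $r_0,\lambda$, and so countably many products $\Theta\times\widetilde\Theta$. By Lemmas \ref{param} and \ref{analytic}, each product is covered by finitely many open sets $O$ on which there is an analytic map $T$ with
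\[
T(\vartheta)=\Lambda_{\gamma_\theta}-\Lambda_{\gamma_{\widetilde\theta}}\qquad\text{for }\vartheta=(\theta,\widetilde\theta)\in O\cap(\Theta\times\widetilde\Theta).
\]
For a curve $\vartheta(s)$ in $O$, the $l$-th Taylor coefficient $T^{(l)}$ of $T(\vartheta(s))$ is an analytic function of the finite-dimensional variable $(\vartheta^{(0)},\dots,\vartheta^{(l)})$. Apply Lemma \ref{generic} for each $O$ and each $l$. We find that, for almost every $f$, simultaneously for all analytic arcs and all $l$,
\begin{equation}\label{good}
T^{(l)}f=0\quad\Longrightarrow\quad T^{(l)}\text{ has finite rank}.
\end{equation}

\emph{The estimate.} Fix such an $f$. By compactness, it is enough to prove \eqref{mainest} in a neighborhood of an arbitrary $\vartheta^0\in\Theta\times\widetilde\Theta$. Put
\[
e_i(\vartheta)=\langle T(\vartheta)f,f_i\rangle,\qquad\varepsilon(\vartheta)=\|\gamma_\theta-\gamma_{\widetilde\theta}\|_{L^1(\om)}.
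\]
Choose $M$ such that the germs of $e_1,\dots,e_M$ at $\vartheta^0$ generate the same ideal as those of all the $e_i$.

The function $\varepsilon$ is continuous and semialgebraic. Indeed, it equals $\sum|a_K-\widetilde a_{\widetilde K}|\,|K\cap\widetilde K|$, where $K,\widetilde K$ run over the simplices of the two triangulations and $a_K,\widetilde a_{\widetilde K}$ are the values on them. The volume of $K\cap\widetilde K$ is a semialgebraic function of the vertices, as one sees by fixing the combinatorial type of this polytope and triangulating it.

Suppose that \eqref{mainest}, with this $M$, holds in no neighborhood of $\vartheta^0$ for any $C$. Then $(\vartheta^0,\varepsilon(\vartheta^0),0)$ is in the closure of the semianalytic set
\[
\mathcal A=\Big\{(\vartheta,\epsilon,t):\ \vartheta\in O\cap(\Theta\times\widetilde\Theta),\ \ \epsilon=\varepsilon(\vartheta),\ \ \sum_{i\leq M}e_i(\vartheta)^2<t\,\epsilon^2\Big\}.
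\]
Let $(\vartheta(s),\epsilon(s),t(s))$ be given by the curve selection lemma. The function $\epsilon(s)$ is analytic, and positive for $s>0$. So $\epsilon(s)=cs^m+O(s^{m+1})$ with $c>0$ and $m\geq0$.

Since $t(0)=0$, we have $e_i(\vartheta(s))=o(s^m)$ for $i\leq M$, and therefore for every $i$. As the $f_i$ have dense span, $T^{(l)}f=0$ for $l\leq m$. By \eqref{good} and Proposition \ref{rank}, $\epsilon(s)=O(s^{m+1})$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (a) follows from \eqref{hausL1}. For (b), note that $\Sigma$ contains a flat disc, and that the number of $(n-2)$-faces of two admissible triangulations is bounded. Hence there is $\rho>0$, independent of $\gamma,\tg$, such that some point of the disc is at distance more than $3\rho$ from these faces and from the rim. Taking a $\rho$-net, we obtain a fixed finite list of discs $\Sigma'\subset\Sigma$ of radius $\rho$ such that any two elements of $\mathfrak C$ belong to a common class $\mathfrak C_{\Sigma'}$. Apply Theorem \ref{main} to each $\Sigma'$, and bound the right-hand side of \eqref{mainest} by $C\|\Lambda_\gamma-\Lambda_{\tg}\|_*$.
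\end{proof}

\section{Polyhedral inclusions: proof of Theorem \ref{incl}}\label{sec7}
The elements of $\mathfrak I$ need not have uniformly nondegenerate triangulations. We replace analyticity by an integrability estimate for the gradient. The superscripts $i$ and $e$ denote limits on $\partial D$ from the interior and from the exterior.

\subsection{Estimates near the interface}
\begin{lemma}\label{strip}
There are $p>2$, $t_0>0$ and $C$, depending only on $n,R_0,r_0,M_0,\lambda$, with the following property. If $D\in\mathfrak I$, $k\in I_\lambda$ and $u\in H^1(\om)$ solves \eqref{cond} with $\gamma=1+(k-1)\chi_D$, then for $0<t\leq t_0$
\[
\int_{\partial D}\big(|\nabla u^i|^p+|\nabla u^e|^p\big)+\frac1t\int_{\NN_t(\partial D)}|\nabla u|^p\leq C\|\nabla u\|_{L^2(\om)}^p.
\]
For a solution in a ball the same estimate holds on the concentric ball of half the radius, with constants depending also on the radius.
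\end{lemma}

This is a local form of estimates from \cite{EFV,EM}. We give a proof in Appendix \ref{appA}, since the uniformity of the constants matters.

Let $D,\tD\in\mathfrak I$ and $\delta=d_H(\partial D,\partial\tD)$. A Lipschitz set and its complement both fill a fixed fraction of each ball of radius at most $R_0$ centered on the boundary. This gives
\begin{equation}\label{elem}
|D\triangle\tD|\geq c\,\delta^n,\qquad D\triangle\tD\subset\NN_{C\delta}(\partial D)\cap\NN_{C\delta}(\partial\tD).
\end{equation}
The first assertion is immediate. For the second we may assume $\delta$ small. The function $|\chi_D-\chi_{\tD}|$ is locally constant at distance more than $\delta$ from $\partial D$. In a coordinate cylinder of $D$ it is therefore constant above, and constant below, a strip of width $C\delta$ about the graph. The two constants agree, for otherwise $\tD$ or its complement would fill almost all of the cylinder. So outside $\NN_{C\delta}(\partial D)$ this function agrees with a locally constant function on $\RR^n$, which is zero near infinity.

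Let $u,\widetilde v$ be solutions for $(D,k)$ and $(\tD,\widetilde k)$ with traces of norm at most $1$. For small $\delta$, H\"older's inequality, \eqref{elem} and Lemma \ref{strip} give
\begin{equation}\label{equi}
\int_A|\nabla u||\nabla\widetilde v|\leq C\,|A|^{1-2/p}\,\delta^{2/p}\qquad\text{for all measurable }A\subset D\triangle\tD.
\end{equation}

\subsection{The limit operators}
Let $D\subset\om$ be a Lipschitz polyhedron, $0<k\neq1$ and $b\in\RR$. Let $V:\partial D\to\RR$ be affine on each boundary facet of a triangulation of $D$, but not necessarily continuous. Define $L:X\to X^*$ by
\begin{equation}\label{limitop}
\langle Lg,g'\rangle=b\int_D\nabla u\cdot\nabla v+(k-1)\int_{\partial D}V\,\nabla u^i\cdot\nabla v^e,
\end{equation}
where $u,v$ are the solutions for $(D,k)$ with traces $g,g'$. The transmission conditions give
\begin{equation}\label{sym}
\nabla u^i\cdot\nabla v^e=\nabla_{\rm tan}u\cdot\nabla_{\rm tan}v+k\,\partial_\nu u^i\,\partial_\nu v^i=\nabla u^e\cdot\nabla v^i.
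\end{equation}

\begin{lemma}\label{tangent}
For almost every $f$, we have $Lf\neq0$ for all $D,k,b,V$ as above with $(b,V)\neq(0,0)$.
\end{lemma}
\begin{proof}
Let $Z$ be the union of the $(n-2)$-faces of the triangulation of $D$. We verify the assumptions of Lemma \ref{generic} for each of the countably many combinatorial types.

\emph{Step 1: H\"older continuity.} The parameter $a$ consists of the vertices, of $k$ and $b$, and of the values of $V$ at the vertices of each boundary facet. Near a given $a^0$, construct $\Phi_a$ as in setting (I) of Lemma \ref{param}, with $D$ in place of $P$. It maps $D$ onto the perturbed polyhedra, which are uniformly Lipschitz. As in Lemma \ref{analytic}, $u_a\circ\Phi_a\in H^1(\om)$ is Lipschitz in $a$, uniformly for $\|g\|_X\leq1$. Hence so is the volume term in \eqref{limitop}.

Pull the surface term back by $\Phi_a$. By Lemma \ref{strip}, the part over $\NN_\rho(Z)$ is at most $C\rho^{1-2/p}$. For $x\in\partial D\setminus\NN_\rho(Z)$, differentiate \eqref{mean} in $y$, using a mollifier of radius $c\rho$, and change variables by $\Phi_a$. This shows that $\nabla u_a^i(\Phi_a(x))$ and $\nabla u_a^e(\Phi_a(x))$ are bounded and Lipschitz in $a$, with constant $C\rho^{-n-2}$. Therefore
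\[
\|L_a-L_{a'}\|_*\leq C\big(\rho^{1-2/p}+\rho^{-2n-4}|a-a'|\big),
\]
and we choose for $\rho$ a small power of $|a-a'|$.

\emph{Step 2: infinite rank.} Suppose that $L$ has rank less than $N$. Let $E=D$ if $b\neq0$, and $E=\operatorname{supp}V$ otherwise. Define $\oms$ as in Section \ref{arcs}, with $B^\sharp$ disjoint from $D$, and let $G$ be the Green's function for $(D,k)$. Let $W$ be the component of $\oms\setminus(E\cup Z)$ containing $B^\sharp$.

For $y,z\in W$, let $S(y,z)$ be the right-hand side of \eqref{limitop} with $u=G(\cdot,y)$ and $v=G(\cdot,z)$. By Lemma \ref{strip} and Caccioppoli's inequality, that expression is a bounded bilinear form, for the $L^2$ norm, on the solutions in any neighborhood of $E$. Hence $S$ solves \eqref{cond} in $W$ in each variable. The determinants $\det[S(y_i,z_j)]_{i,j=1}^N$ vanish for points of $\om_0$. By unique continuation they vanish for points of $W$.

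Since $\oms\setminus Z$ is connected, $W$ has a boundary point in $\oms\setminus Z$. This point belongs to $E$ and to the relative interior of a facet $F\subset\partial D$, and $W$ contains a half ball centered at it. Take distinct points $\zeta_1,\dots,\zeta_N\in F$ near it, and let $y_i\in W$ be at height $t$ over $\zeta_i$. As $t\to0$, the function $\nabla G(\cdot,y_i)-\nabla\widehat\Gamma(\cdot,y_i)$ is bounded near $\zeta_i$, and $G(\cdot,y_i)$ is bounded in $H^1$ away from $\zeta_i$.

If $V\not\equiv0$ on $F$, choose the points so that $V(\zeta_i)\neq0$. By \eqref{biphase}, for $u=v=\widehat\Gamma(\cdot,y_i)$ the quantity \eqref{sym} is comparable to $|x-y_i|^{2-2n}$ on $F$. The volume term is of lower order. Thus $|S(y_i,y_i)|\geq ct^{1-n}$, while $S(y_i,y_j)=O(|\log t|)$ for $i\neq j$.

If $V\equiv0$ on $F$, then $b\neq0$. The off-diagonal entries are now bounded, and $|S(y_i,y_i)|\to\infty$ because $\int_D|x-y_i|^{2-2n}dx\to\infty$. In both cases $\det[S(y_i,y_j)]\neq0$ for small $t$, a contradiction.
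\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{incl}]
Choose $f$ satisfying Lemma \ref{tangent}, and satisfying Theorem \ref{main} for a sequence of polyhedra $P\subset\om$ whose interiors exhaust $\om$.

Clearly (c) implies (b). Assume (b). For small $\delta=d_H(\partial D,\partial\tD)$, by \eqref{aless} and \eqref{equi} we have $\delta\leq C|D\triangle\tD|^{1-2/p}\delta^{2/p}$, which is (a). For the other values of $\delta$, (a) follows from \eqref{elem}.

Assume (a) and suppose that (c) fails. Then there are $D_j,\tD_j\in\mathfrak F$ and $k_j,\widetilde k_j\in I_\lambda$ such that, with $\delta_j=d_H(\partial D_j,\partial\tD_j)$ and $T_j=\Lambda_{D_j,k_j}-\Lambda_{\tD_j,\widetilde k_j}$,
\begin{equation}\label{bad}
|T_jf|_j<\varepsilon_j/j,\qquad\varepsilon_j:=\delta_j+|k_j-\widetilde k_j|.
\end{equation}
We pass to subsequences without further mention.

\emph{Step 1: the limits coincide.} By compactness of uniformly Lipschitz sets \cite{HP}, $D_j$ converges in measure to a Lipschitz set $D$, and $\partial D_j\to\partial D$ in the Hausdorff distance. The hyperplanes containing $\partial D_j$ converge, so $D$ is a polyhedron. Likewise $\tD_j\to\tD$, $k_j\to k$ and $\widetilde k_j\to\widetilde k$. Solutions with a fixed trace converge in $H^1(\om)$, so $\Lambda_{D,k}f=\Lambda_{\tD,\widetilde k}f$. By Theorem \ref{main}, $D=\tD$ and $k=\widetilde k$. Hence $\varepsilon_j\to0$.

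\emph{Step 2: the limit displacement.} Consider the hyperplanes, at most $2N_0$, containing $\partial D_j\cup\partial\tD_j$. We may assume that each of their pairwise intersections of dimension $n-2$ converges or leaves every bounded set. Let $Z$ be the union of the limit planes. It contains the intersections of distinct limit hyperplanes, and $\partial D\setminus Z$ is a finite union of relatively open convex polytopes.

In a small ball centered on $\partial D\setminus Z$, for large $j$, any two of the hyperplanes are equal or disjoint. The Lipschitz condition excludes thin slabs, so each boundary consists there of exactly one hyperplane section. In suitable coordinates,
\[
D_j=\{x_n\leq\ell_j(x')\},\qquad\tD_j=\{x_n\leq\widetilde\ell_j(x')\}
\]
in the ball, where $\ell_j,\widetilde\ell_j$ are affine, tend to $0$, and satisfy $|\ell_j-\widetilde\ell_j|\leq C\delta_j$. Thus $(\ell_j-\widetilde\ell_j)/\varepsilon_j$ converges to a function $V$ which is affine on each component of $\partial D\setminus Z$. Also $(k_j-\widetilde k_j)/\varepsilon_j\to b$.

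By \eqref{elem} and a covering by $C\rho^{2-n}$ balls of radius $\rho$, for $\delta_j\leq\rho\leq1$ we have
\begin{equation}\label{thin}
|(D_j\triangle\tD_j)\cap\NN_\rho(Z)|\leq C\rho\,\delta_j.
\end{equation}
Consequently $|D_j\triangle\tD_j|/\varepsilon_j\to\int_{\partial D}|V|$. By (a), $|b|+\int_{\partial D}|V|>0$.

\emph{Step 3: the limit operator.} Fix $g,g'\in X$. By \eqref{aless},
\[
\frac{\langle T_jg,g'\rangle}{\varepsilon_j}=\frac{k_j-\widetilde k_j}{\varepsilon_j}\int_{\tD_j}\nabla u_j\cdot\nabla\widetilde v_j+\frac{k_j-1}{\varepsilon_j}\int_\om(\chi_{D_j}-\chi_{\tD_j})\nabla u_j\cdot\nabla\widetilde v_j.
\]
The first term tends to $b\int_D\nabla u\cdot\nabla v$. In the second, the contribution of $\NN_\rho(Z)$ is at most $C\rho^{1-2/p}$, by \eqref{equi} and \eqref{thin}. In the balls of Step 2, the harmonic continuations of $u_j$ and $\widetilde v_j$ from either side converge locally in $C^1$, by \eqref{mean}. So $\nabla u_j\cdot\nabla\widetilde v_j$ approaches $\nabla u^i\cdot\nabla v^e$ on $D_j\setminus\tD_j$, and $\nabla u^e\cdot\nabla v^i$ on $\tD_j\setminus D_j$. These limits agree by \eqref{sym}.

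Letting $j\to\infty$ and then $\rho\to0$, we obtain $\langle T_jg,g'\rangle/\varepsilon_j\to\langle Lg,g'\rangle$, with $L$ as in \eqref{limitop}. By \eqref{bad}, $\langle Lf,f_i\rangle=0$ for all $i$. So $Lf=0$, contrary to Lemma \ref{tangent}.
\end{proof}

\appendix
\section{Gradient bounds near a Lipschitz interface}\label{appA}
\begin{proof}[Proof of Lemma \ref{strip}]
The argument is local. Use coordinates in which $\partial D$ is the graph $x_n=\Psi(x')$ and the larger conductivity lies below it. For concentric balls $\Delta_r\subset\RR^{n-1}$ put $Q_r=\{x'\in\Delta_r,\ |x_n-\Psi(x')|<r\}$.

\emph{Step 1: a Rellich estimate.} We use a domain variation, as in \cite{Sav}. Let $\varphi\geq0$ be a cutoff supported in $Q_{2r}$, equal to $1$ on $Q_r$, with $|\nabla\varphi|\leq C/r$. Let $\Phi(x)=x+\tau\varphi(x)e_n$ with $\tau>0$ small. The energy of $u$ does not exceed that of $u\circ\Phi^{-1}$, so
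\[
\int(\gamma-\gamma\circ\Phi)|\nabla u|^2\leq\frac{C\tau}{r}\int_{Q_{2r}}|\nabla u|^2.
\]
The factor $\gamma-\gamma\circ\Phi$ is nonnegative. It is at least $\lambda$ on the layer of thickness $\tau$ below the graph over $\Delta_r$. Since $u$ is smooth up to the open facets, Fatou's lemma gives
\[
\int_{\partial D\cap Q_r}|\nabla_{\rm tan}u|^2\leq\frac Cr\int_{Q_{2r}}|\nabla u|^2.
\]
By De Giorgi's theorem $u$ is continuous. Being $H^1$ on each facet, its restriction to $\partial D$ is in $H^1$.

\emph{Step 2: the maximal function.} By \cite{JK,Ver}, if a harmonic function in a bounded Lipschitz domain with connected boundary has boundary values in $H^1$, the nontangential maximal function of its gradient is bounded in $L^2$ by the tangential gradient. The constant depends only on the Lipschitz character. Apply this in the upper and lower halves of $Q_\varrho$, where $\varrho\in(2r,3r)$ is chosen so that $u\in H^1(\partial Q_\varrho)$ and $\int_{\partial Q_\varrho}|\nabla u|^2\leq Cr^{-1}\int_{Q_{3r}}|\nabla u|^2$. We get
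\begin{equation}\label{nt}
\fint_{\Delta_r}\sup_{0<|t|<r}|\nabla u(x',\Psi(x')+t)|^2\,dx'\leq C\fint_{Q_{6r}}|\nabla u|^2\leq C\Big(\fint_{Q_{12r}}|\nabla u|^{p_0}\Big)^{2/p_0},
\end{equation}
with $p_0=2n/(n+2)<2$. The last step uses the Caccioppoli and Sobolev--Poincar\'e inequalities.

\emph{Step 3: higher integrability.} Fix a small $r_1$ and put
\[
w(x')=\sup_{0<|t|<r_1}|\nabla u(x',\Psi(x')+t)|+\|\nabla u\|_{L^2}.
\]
By \eqref{nt}, $w$ is locally bounded in $L^2$ by $C\|\nabla u\|_{L^2}$. Let $12r\leq r_1$ and $x'\in\Delta_r$. By the mean value property, $|\nabla u(x',\Psi(x')+t)|$ is at most $C\fint_{\Delta_{2r}}w$ for $r\leq|t|\leq r_1/2$, and at most $C\|\nabla u\|_{L^2}$ for $r_1/2\leq|t|<r_1$. Together with \eqref{nt} this yields
\[
\Big(\fint_{\Delta_r}w^2\Big)^{1/2}\leq C\Big(\fint_{\Delta_{12r}}w^{p_0}\Big)^{1/p_0}.
\]
By Gehring's lemma \cite[Chapter V]{Gia}, $w$ is locally bounded in $L^p$ by $C\|\nabla u\|_{L^2}$, for some $p>2$ depending only on $n$ and the constant above. We conclude by integrating in $x_n$ and covering $\partial D$.
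\end{proof}

\section{An exceptional voltage}
Inclusions which do not perturb a uniform field are called neutral. Coated balls are the classical example, see for instance \cite{KL}. We construct a polyhedral one.

\begin{proof}[Proof of Proposition \ref{example}]
After a translation and a dilation we may assume that $P=\{\sum_i|x_i|\leq n+1\}\subset\om$. For $x\in P$ let $\tau(x)\in[0,1]$ be the unique solution of
\[
\sum_i(|x_i|-\tau)_++(n+1)\tau=n+1,
\]
and put $\tau=0$ outside $P$. For small $\alpha>0$ let
\[
u(x)=x_1+\alpha\operatorname{sgn}(x_1)\min\{|x_1|,\tau(x)\}.
\]
This function is continuous and equals $x_1$ outside $P$.

In the positive orthant, $P$ is divided into polytopes $P_I$, $I\subset\{1,\dots,n\}$, on which $x_i\geq\tau$ for $i\in I$ and $x_j\leq\tau$ for $j\notin I$. On $P_I$ we have $\tau=(n+1-\sum_{i\in I}x_i)/(n+1-\#I)$. So $u$ is affine there, with gradient $e_1+O(\alpha)$. We look for $\gamma$ which is even in each variable, equals $b_{\#I}$ on $P_I$ if $1\in I$, and equals $c_{\#I}$ on $P_I$ if $1\notin I$. It suffices to make the flux continuous across each facet.

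Only the pieces with $j\notin I$ have a facet on $\{x_j=0\}$, and $u$ is affine across it. The facet between $P_I$ and $P_{I\cup\{j\}}$ has normal $\sum_{i\in I}e_i+(n+1-\#I)e_j$. If $1\notin I\cup\{j\}$, both gradients equal $(1+\alpha)e_1$ and both fluxes vanish. Otherwise the first component of the normal is positive, so both normal derivatives are positive for small $\alpha$. Continuity of the flux then prescribes a positive ratio of the two conductivities. By the symmetry in $x_2,\dots,x_n$, these conditions amount to prescribing each of $b_l/b_{l+1}$, $1\leq l<n$, and $c_l/b_{l+1}$, $0\leq l<n$, exactly once.

The only piece with a facet on $\partial P$ is $P_{\{1,\dots,n\}}$, and there the condition is $b_n(1-n\alpha)=1$. All the constants are now determined and positive, and $b_n\neq1$. The function $u$ solves \eqref{cond} and agrees with $x_1$ near $\partial\om$.
\end{proof}

\end{document}
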